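\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bM}{\boldsymbol{M}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\gap}{\textit{Gap}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\GF}{GF}
\DeclareMathOperator{\err}{err}

\title{\bf Separating XOR from OR Circuits in Depth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
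\maketitle

\begin{abstract}
Find, G\"o\"os, J\"arvisalo, Kaski, Koivisto, and Korhonen conjectured that some boolean $n\times n$ matrices are a factor $n^{1-o(1)}$ harder for XOR-circuits than for OR-circuits. We study this question in depth two and obtain three results:
\begin{enumerate}[label=(\arabic*),noitemsep]
\item We exhibit matrices that have depth-2 OR-circuits with $n$ wires, but whose depth-2 XOR-circuits need $n^{3/2-o(1)}$ wires. In fact, the sizes of the two layers must multiply to $n^{3-o(1)}$. This is optimal, and it gives the conjectured gap for the product of the layer sizes.
\item We prove a sampling theorem: a random $n\times n$ submatrix of \emph{any} sufficiently rigid matrix satisfies this product bound.
\item We show that dynamic partial match counting in the oblivious group model, with arbitrary integer coefficients, has update and query times satisfying $t_ut_q\ge n^{1-\epsilon}$ in dimension $O_\epsilon(\log n)$. For halfspace counting in $\mathbb{R}^d$ we get $t_ut_q\ge n^{1-O(1/\sqrt d)}$.
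\end{enumerate}
The proof of (2) is elementary. Results (1) and (3) also use, as a black box, a recent theorem of OpenAI on the asymptotic spectrum of tensors.
\end{abstract}

\section{Introduction}

A boolean matrix $A$ defines a map $x\mapsto Ax$ both over the boolean semiring and over $\GF(2)$. The first map is computed by $\lor$-circuits, in which a variable may be counted many times at no harm. The second is computed by $\oplus$-circuits, in which variables may cancel. Find et al.~\cite{find} showed that cancellation can save a factor of $\Omega(n/\log^2n)$ in the number of wires. They conjectured that the gap in the opposite direction is also $n^{1-o(1)}$, but could not show that it is unbounded.

This direction is the difficult one, because it asks for a lower bound on non-monotone circuits. A matrix with a small $\lor$-circuit has a short description, so counting does not apply to it. In this work we attack the question for circuits of depth two, which can be viewed in two ways.

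\paragraph{Algebraic perspective}
A depth-2 circuit for $A$ is a factorisation $A=UV$ into boolean matrices, with the product taken over the boolean semiring or over $\GF(2)$. The inner dimension is the number of middle gates. Writing $|\cdot|$ for the number of non-zero entries, the first layer has $|V|$ wires and the second has $|U|$. (A wire going directly from an input to an output can be subdivided; this at most doubles the size.)

\paragraph{Data structure perspective}
The middle gates can be regarded as memory cells that store sums of inputs. Changing the input $x_j$ affects the cells listed in column $j$ of $V$. Reading the output $y_i$ probes the cells listed in row $i$ of $U$. Thus $|V|/n$ and $|U|/n$ are the average update and query times of a dynamic data structure. The usual measure of the trade-off between the two is their product.

\paragraph{Relative complexity}
For $\mathsf X\in\{\lor,\oplus\}$ we accordingly define
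\[
C^{(2)}_{\mathsf X}(A):=\min\,\bigl(|U|+|V|\bigr),\qquad P_{\mathsf X}(A):=\min\,|U|\cdot|V|,
\]
where $A=UV$ ranges over the depth-2 $\mathsf X$-circuits for $A$. Maximising over non-zero $A\in\{0,1\}^{n\times n}$, we put
\[
\gap^{(2)}_{\oplus/\lor}(n):=\max_A \frac{C^{(2)}_\oplus(A)}{C^{(2)}_\lor(A)},\qquad
\gap^{\times}_{\oplus/\lor}(n):=\max_A \frac{P_\oplus(A)}{P_\lor(A)}.
\]
If $A$ has $r$ non-zero rows and $c$ non-zero columns, then $P_\lor(A)\ge rc$, and the trivial circuit gives $P_\oplus(A)\le |A|\cdot c\le rcn$. Hence we always have
\begin{equation}\label{eq:trivial}
P_\oplus(A)\le n^3\qquad\text{and}\qquad \gap^{\times}_{\oplus/\lor}(n)\le n.
\end{equation}

\subsection{Our results}

Our main result is that both bounds in (\ref{eq:trivial}) are essentially attained by matrices with linear-size $\lor$-circuits. This remains so if the $\oplus$-circuit may get $n^{2-o(1)}$ entries wrong.

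\begin{theorem}\label{thm:main}
There is a function $\Delta=2^{O(\log^{2/3}n)}$ such that for every large $n$ some $A\in\{0,1\}^{n\times n}$ has the following properties.
\begin{enumerate}[label=(\alph*),noitemsep]
\item $C^{(2)}_\lor(A)\le n$.
\item If a product $UV$ over $\GF(2)$ differs from $A$ in at most $n^2/\Delta$ entries, then $|U|\cdot|V|\ge n^3/\Delta$.
\end{enumerate}
\end{theorem}

For instance, if one layer of a $\oplus$-circuit for $A$ has $n^{1+o(1)}$ wires, then the other has $n^{2-o(1)}$. Since $|U|+|V|\ge2\sqrt{|U||V|}$, we obtain two separations.

\begin{corollary}\label{cor:gap}
$\gap^{(2)}_{\oplus/\lor}(n)\ge n^{1/2-o(1)}$ and $\gap^{\times}_{\oplus/\lor}(n)=n^{1-o(1)}$.
\end{corollary}

The best depth-2 lower bound that we know for an explicit $N\times N$ matrix is $N^{(1+\sqrt2)/2}\approx N^{1.207}$, and the inequality behind it cannot give more for any matrix (see Section~\ref{sec:related}). We get past this limit by sampling a small submatrix from a much larger matrix, of which we require only a mild form of rigidity.

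\begin{definition}[Rigidity and samples]
A matrix $M\in K^{X\times Y}$ over a field $K$ is \emph{$(r,\eta)$-rigid} if every matrix of rank at most $r$ differs from $M$ in at least $\eta|X||Y|$ entries. The \emph{$n$-sample} of $M$ is the $n\times n$ random matrix $\bM=(M(\bx_i,\by_j))_{i,j\in[n]}$, where all $\bx_i\in X$ and $\by_j\in Y$ are uniform and independent.
\end{definition}

In Section~\ref{sec:sampling} we prove the following.

\begin{theorem}\label{thm:sampling}
Let $K$ be a finite field, let $M\in K^{X\times Y}$ be $(n^2,\eta)$-rigid, and put $\lambda:=\ln(n|K||Y|)$. Suppose that $\eta^4n\ge10^5\lambda^2$. Then, with probability at least $1-2n^{-6}$, every product $UV$ over $K$ that differs from the $n$-sample of $M$ in at most $\eta n^2/9$ entries satisfies
\[
|U|\cdot|V|\ \ge\ 10^{-7}\cdot\frac{\eta^6n^3}{\lambda^2}.
\]
\end{theorem}

The rank $n^2$ can be tiny compared to the order of $M$, so the theorem turns a weak lower bound for a large matrix into a nearly maximal one for a small matrix. We apply it to Fourier matrices, whose rigidity is treated in Section~\ref{sec:rigidity}. In Section~\ref{sec:separation} we reduce their samples to set intersection matrices, which are easy for $\lor$-circuits.

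Finally, in Section~\ref{sec:range} we turn to dynamic range counting. In the \emph{oblivious group model}~\cite{fredman,larsen} a set of $n$ weighted points is fixed. A data structure is a factorisation $UV$, over the integers, of the incidence matrix whose rows are the query ranges and whose columns are the points. Its update time $t_u$ is the largest number of non-zero entries in a column of $V$, and its query time $t_q$ is the largest number in a row of $U$. Storing the weights themselves gives $t_ut_q\le n$. We show that in high dimension little more is possible.

\begin{theorem}\label{thm:range}
The following hold in the oblivious group model, with no bound on the coefficients or on the number of cells.
\begin{enumerate}[label=(\alph*)]
\item For every $\epsilon>0$ there is a $c$ such that, for all large $n$, some $n$ points in a boolean cube of dimension at most $c\log n$ require $t_ut_q\ge n^{1-\epsilon}$ for partial match queries.
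\item For every $d$ and all large $n$, some $n$ points in $\mathbb R^d$ require $t_ut_q\ge n^{1-700/\sqrt d}$ for halfspace queries.
\end{enumerate}
\end{theorem}

We stress two limitations. First, the conjecture of~\cite{find} concerns the number of wires in circuits of unbounded depth, and in that form it remains open. Second, Theorems~\ref{thm:main} and~\ref{thm:range} rely on a theorem from a recent preprint~\cite{openai}, which we state as Theorem~\ref{thm:prices} and do not reprove. It enters only through Proposition~\ref{prop:rigid}. Theorem~\ref{thm:sampling} does not depend on it.

\subsection{Notation}

We write $[n]:=\{1,\ldots,n\}$, and $[\,\mathcal E\,]\in\{0,1\}$ for the truth value of a statement $\mathcal E$. The logarithm $\log$ is binary, $\ln$ is natural, and random variables are set in boldface. We use Hoeffding's inequality~\cite{hoeffding}: the average of $k$ independent copies of a $[0,1]$-valued variable exceeds its mean by $\delta$ or more with probability at most $e^{-2\delta^2k}$, and the same holds for falling below the mean.

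\section{Related work}\label{sec:related}

\paragraph{Lower bounds for $\oplus$-circuits}
Until recently no explicit matrix was known to need $N^{1+\Omega(1)}$ wires in depth two; see the survey of Jukna and Sergeev~\cite{js} for the classical bounds. This changed with OpenAI's construction of Euclidean prices on tensors~\cite{openai}. From these prices one obtains the depth-2 bound $N^{(1+\sqrt2)/2}$, and hence the product bound $N^{1+\sqrt2}$, for Fourier matrices and certain Kronecker products. Tomar~\cite{tomar} gives the proofs and the history, and Ye~\cite{ye} derives trade-offs between the two layers. The price inequality used in these works cannot certify a larger exponent for any matrix~\cite{tradeoffs}.

\paragraph{The $\oplus/\lor$ gap}
Only a slowly growing depth-2 gap is recorded in~\cite{js}. Tomar's bounds for the disjointness matrix~\cite[Theorems C and E]{tomar}, applied to its complement, give a gap of $n^{0.04}$ in depth two and $\Omega(\sqrt{\log n})$ in unbounded depth. Combining the Fourier bound above with the reduction in Section~\ref{sec:separation} would raise the depth-2 gap to $n^{0.207}$. We know of no better bound prior to Corollary~\ref{cor:gap}.

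\paragraph{Matrices with few parameters}
Shoup and Smolensky~\cite{ss} proved that generic Vandermonde matrices need $\Omega(n^{3/2})$ wires in depth two. Their argument relies on algebraic independence and does not apply over $\GF(2)$. There, one can get $\Omega(n^{3/2}/\log n)$ from $O(n)$ random bits by repeating the rows and columns of a random $\sqrt n\times\sqrt n$ matrix. Goldreich and Tal~\cite{gt} proved rigidity bounds for random Toeplitz matrices, also by locating submatrices of high entropy. Such arguments are not available to us: each row and column of our matrices is described by polylogarithmically many bits.

\paragraph{Rigidity}
Fourier matrices over groups of small exponent are not rigid enough for Valiant's programme~\cite{aw}. We need rigidity only at much smaller ranks. Bounds in this range were derived from~\cite{openai} in~\cite{ph}, in order to separate communication classes. Proposition~\ref{prop:rigid} is a bound of the same kind, and we claim no novelty for it.

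\paragraph{Sampling}
The value of a dense constraint satisfaction problem can be estimated from a random induced subproblem. This idea goes back to Goldreich, Goldwasser, and Ron~\cite{ggr}; see also~\cite{avkk,bhhs} and, for two-prover games, \cite{aim}. Lemma~\ref{lem:labels} uses their technique of letting a few labels determine the others. What is new here, as far as we know, is its use with exponentially large label sets to prove lower bounds for linear circuits.

\paragraph{Range counting}
Larsen~\cite{larsen} used discrepancy to prove polynomial lower bounds on $t_ut_q$, including roughly $n^{1-1/d}$ for halfspaces, under the assumption that the coefficients are bounded. Spanning paths of low crossing number~\cite{cw} give $t_ut_q\le n^{1-1/d}\log^{O(1)}n$. Thus the exponent in Theorem~\ref{thm:range}(b) has the right limit as $d\to\infty$, although we do not determine its rate of convergence.

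\section{Sampling}\label{sec:sampling}

In this section we prove Theorem~\ref{thm:sampling}.

\subsection{Motivation}

Suppose that the sample $\bM$ factors as $UV$, with at most $a$ non-zero entries in each row of $U$ and at most $b$ in each column of $V$. We think of these sparse vectors as \emph{labels} of the sampled rows and columns, so that every entry is the inner product of two labels. If the labels could be extended to all rows and columns of $M$, with few errors, then $M$ would be close to a matrix of low rank.

The obstacle is that the circuit is chosen after the sample, and it may have more wires than the sample has random bits. A union bound over all circuits is therefore hopeless. However, a row label is essentially determined by the labels of about $a$ columns. Up to logarithmic factors these take $ab$ bits to write down. If $ab$ is well below $n$, we can afford a union bound over this short description.

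\subsection{Extending labels}

Let $X,Y,\cA,\cB$ be non-empty finite sets and let $L\colon X\times Y\times\cA\times\cB\to\{0,1\}$. For uniform and independent $\bx,\bx_1,\ldots,\bx_n\in X$ and $\by,\by_1,\ldots,\by_n\in Y$, define
\begin{align*}
\err&:=\min_{f\colon X\to\cA,\ g\colon Y\to\cB}\ \Ex\, L(\bx,\by,f(\bx),g(\by)),\\
\mathbf{err}_n&:=\min_{\alpha\in\cA^n,\ \beta\in\cB^n}\ \frac1{n^2}\sum_{i,j\in[n]}L(\bx_i,\by_j,\alpha_i,\beta_j).
\end{align*}

\begin{lemma}\label{lem:labels}
Let $0<\delta<1$ and let $k\ge\ln(2|\cA|/\delta)/(2\delta^2)$ be an integer. Then
\[
\Pr\bigl[\,\mathbf{err}_n<\err-5\delta\,\bigr]\ \le\ 2\,(|Y||\cB|)^{k+1}e^{-2\delta^2n}.
\]
\end{lemma}

\begin{proof}
A \emph{sketch} is a sequence $\sigma=((y^1,\beta^1),\ldots,(y^k,\beta^k))\in(Y\times\cB)^k$. It defines a labelling $f_\sigma\colon X\to\cA$ of all the rows: $f_\sigma(x)$ is the label $\alpha$ minimising $\sum_{s\in[k]}L(x,y^s,\alpha,\beta^s)$, with ties broken by a fixed order on $\cA$. Put
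\[
\phi(\sigma,y,\beta):=\Ex\,L(\bx,y,f_\sigma(\bx),\beta),\qquad \mu(\sigma,y):=\min_{\beta\in\cB}\phi(\sigma,y,\beta).
\]
These functions do not depend on the sample. Labelling each $y$ with its minimising $\beta$ shows that $\Ex\,\mu(\sigma,\by)\ge\err$ for every $\sigma$.

By Hoeffding's inequality and a union bound, the following hold except with the probability stated in the lemma:
\begin{align}
\frac1n\sum_{i}L(\bx_i,y,f_\sigma(\bx_i),\beta)&\ \ge\ \phi(\sigma,y,\beta)-\delta&&\text{for all }\sigma,\ y,\ \beta,\label{eq:rows}\\
\frac1n\sum_{j}\mu(\sigma,\by_j)&\ \ge\ \err-\delta&&\text{for all }\sigma.\label{eq:cols}
\end{align}
Fix a sample $(x_i),(y_j)$ satisfying (\ref{eq:rows}) and (\ref{eq:cols}), and fix any labels $(\alpha_i),(\beta_j)$. Write
\[
L_i(\alpha):=\frac1n\sum_jL(x_i,y_j,\alpha,\beta_j),\qquad \rho:=\frac1n\sum_iL_i(\alpha_i).
\]
We must show that $\rho\ge\err-5\delta$. We claim that some sketch $\sigma$ satisfies
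\begin{equation}\label{eq:claim}
\frac1n\sum_iL_i(f_\sigma(x_i))\ \le\ \rho+3\delta.
\end{equation}
This suffices: applying (\ref{eq:rows}) with $(y,\beta)=(y_j,\beta_j)$ for each $j$, and then (\ref{eq:cols}), we get
\[
\rho+3\delta\ \ge\ \frac1n\sum_j\frac1n\sum_iL(x_i,y_j,f_\sigma(x_i),\beta_j)\ \ge\ \frac1n\sum_j\mu(\sigma,y_j)-\delta\ \ge\ \err-2\delta.
\]

\medskip\noindent\emph{Proof of (\ref{eq:claim}).}
Let $\boldsymbol\sigma$ consist of $k$ pairs $(y_j,\beta_j)$, with the indices $j\in[n]$ drawn uniformly and independently. Fix $i$. For each $\alpha\in\cA$, the average of $L(x_i,y_j,\alpha,\beta_j)$ over the $k$ chosen indices is an estimate of $L_i(\alpha)$. By Hoeffding's inequality, all $|\cA|$ estimates are accurate to within $\delta$, except with probability $2|\cA|e^{-2\delta^2k}\le\delta$.

The label $f_{\boldsymbol\sigma}(x_i)$ minimises the estimate. So when all estimates are accurate, we have $L_i(f_{\boldsymbol\sigma}(x_i))\le L_i(\alpha_i)+2\delta$. Since $L_i$ takes values in $[0,1]$, it follows that
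\[
\Ex\,L_i(f_{\boldsymbol\sigma}(x_i))\le L_i(\alpha_i)+3\delta.
\]
Averaging over $i$ shows that some outcome of $\boldsymbol\sigma$ satisfies (\ref{eq:claim}).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sampling}}

Put $\delta:=\eta/9$. The hypothesis gives $\delta^4n\ge8\lambda^2$, and it implies $\lambda\ge\ln(2n)\ge1$ and $\delta\ge1/n$. Call a pair $(a,b)$ of positive integers \emph{admissible} if
\[
ab\le\delta^4n/(8\lambda^2).
\]
The pair $(1,1)$ is admissible, and there are at most $n^2$ admissible pairs.

\paragraph{Sparse labels}
Fix an admissible pair. Let $\cA$ and $\cB$ be the sets of vectors in $K^{n^2}$ with at most $a$ and at most $b$ non-zero entries, respectively. Define
\[
L(x,y,\alpha,\beta):=[\,\ip{\alpha,\beta}\ne M(x,y)\,].
\]
For any labellings $f$ and $g$, the matrix $(\ip{f(x),g(y)})_{x,y}$ has rank at most $n^2$. Hence $\err\ge\eta=9\delta$ by rigidity.

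Every vector in $\cA$ is a sum of $a$ multiples of unit vectors, so $|\cA|\le(n^2|K|)^a$, and similarly $|\cB|\le(n^2|K|)^b$. Therefore
\[
\ln(2|\cA|/\delta)\le3a\lambda,\qquad\ln(|Y||\cB|)\le2b\lambda.
\]
We apply Lemma~\ref{lem:labels} with $k:=\lceil3a\lambda/(2\delta^2)\rceil$, noting that $k+1\le4a\lambda/\delta^2$. This gives
\[
\Pr[\,\mathbf{err}_n<4\delta\,]\ \le\ 2\exp\bigl(8ab\lambda^2/\delta^2-2\delta^2n\bigr)\ \le\ 2e^{-\delta^2n}\ \le\ 2n^{-8}.
\]
Thus, with probability at least $1-2n^{-6}$, we have $\mathbf{err}_n\ge4\delta$ for all admissible pairs at once. Fix such a sample.

\paragraph{From circuits to labels}
Suppose that $UV$ differs from the sample in at most $\delta n^2$ entries and that
\begin{equation}\label{eq:small}
|U||V|\le\delta^6n^3/(8\lambda^2).
\end{equation}
Delete every inner index whose column in $U$ or row in $V$ is zero. At most $\min(|U|,|V|)\le n^{3/2}$ indices remain, so after padding with zeros we may assume that the inner dimension is $n^2$.

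Put $a:=\lfloor|U|/(\delta n)\rfloor$ and $b:=\lfloor|V|/(\delta n)\rfloor$. At most $\delta n$ rows of $U$ have more than $a$ non-zero entries, and at most $\delta n$ columns of $V$ have more than $b$. Replace these rows and columns by zeros. The new product differs from the sample in at most $3\delta n^2$ entries.

If $a,b\ge1$, then $(a,b)$ is admissible by (\ref{eq:small}). The rows of $U$ and the columns of $V$ are then labels witnessing $\mathbf{err}_n\le3\delta$, a contradiction. If $a=0$ or $b=0$, the new product is zero, and the all-zero labels give the same contradiction for the pair $(1,1)$. Hence (\ref{eq:small}) fails. As $8\cdot9^6<10^7$, the theorem follows.\qed

\section{Rigidity}\label{sec:rigidity}

Let $p\ge2$ be an integer, not necessarily prime, and let $K$ be a field containing an element $\zeta$ of multiplicative order $p$. The \emph{Fourier matrix} of $\Z_p^d$ is
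\[
F(x,y):=\zeta^{\ip{x,y}},\qquad x,y\in\Z_p^d.
\]
It has order $N=p^d$. It is invertible, by orthogonality of characters and because $p\neq0$ in $K$. We write $h:=\log N$.

\begin{proposition}\label{prop:rigid}
If $80\le\ell\le2h$ and $\log r<\sqrt{\ell h}/30$, then $F$ is $(r,2^{-\ell})$-rigid.
\end{proposition}

We include a proof because we need this dependence on the error for all the groups $\Z_p^d$. The method is that of~\cite{ph}, and the four-legged tensor used below is due to OpenAI (see~\cite[\S1.4]{tomar}).

\subsection{Prices}

A \emph{placed tensor} is a non-zero tensor $T\in W_1\otimes\cdots\otimes W_k$ together with a point $z_i\in\mathbb R^2$ for each \emph{leg} $W_i$. Let $s(z)$ be half the perimeter of the convex hull of the points $z_i$; for a segment this is its length. A \emph{link} of dimension $m$ is the two-legged tensor $\sum_{i\in[m]}e_i\otimes e_i$.

We use the planar case of the following result~\cite[Theorems 1.1 and 1.2, and \S5]{openai}; see also the summary in~\cite[\S2.2]{tomar}.

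\begin{theorem}[OpenAI]\label{thm:prices}
Over every algebraically closed field there is a real-valued function $H(T;z)$ on placed tensors, called the \emph{price}, with the following properties.
\begin{enumerate}[label=(P\arabic*),noitemsep]
\item Applying linear maps to individual legs does not increase the price. Merging legs placed at the same point, or dropping a one-dimensional leg, does not change it.
\item The price of a tensor product of placed tensors is the sum of their prices.
\item A link of dimension $m$ placed at $z_1,z_2$ has price $\|z_1-z_2\|_2\cdot\log m$.
\item $H(T_1+\cdots+T_m;z)\le\max_iH(T_i;z)+s(z)\log m$.
\item For fixed $T$, the price is a convex function of $z=(z_1,\ldots,z_k)$.
\end{enumerate}
\end{theorem}

By (P1) and (P2), a tensor product of vectors has price at most $0$. Hence, by (P4),
\begin{equation}\label{eq:diag}
H\Bigl(\sum_{x\in[N]}e_x\otimes e_x\otimes e_x;\ z\Bigr)\le s(z)\log N.
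\end{equation}

\subsection{Proof of Proposition~\ref{prop:rigid}}

We may assume that $K$ is algebraically closed. For a non-zero $N\times N$ matrix $M$ define
\[
T_M:=\sum_{x,y}M(x,y)\,e_x\otimes e_x\otimes e_y\otimes e_y.
\]
We place $T_M$ on an axis-parallel rectangle, with the two $x$-legs at the left corners and the two $y$-legs at the right corners. Put $w:=\sqrt{\ell/(2h)}\le1$, and call a rectangle \emph{standard} if it has height $1$ and width $w$. We compare the prices of three kinds of matrices.

\begin{lemma}\label{lem:fourier}
On some standard rectangle, $T_F$ has price at least $2h+\ell/20$.
\end{lemma}

\begin{proof}
Read from the bottom corners to the top corners, $T_F$ is the diagonal operator $D\colon e_x\otimes e_y\mapsto F(x,y)\,e_x\otimes e_y$. Since $F(x,u)F(y,u)=F(x+y,u)$, we have
\[
(I\otimes F^{-1})\,D\,(I\otimes F)\colon\ e_x\otimes e_y\mapsto e_x\otimes e_{x+y}.
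\]
In the same way, one use of $D$ adds the second index to the first. Three additions, together with negations of single indices, exchange the two indices:
\[
(x,y)\mapsto(x,-x-y)\mapsto(y,-x-y)\mapsto(y,x).
\]
So the swap operator is a product of three copies of $D$ and some operators of the form $Q\otimes Q'$.

Stack three standard rectangles on top of one another and place a copy of $T_F$ on each. The operators $Q,Q'$ act on single legs, and composing consecutive copies contracts pairs of legs placed at the same point. By (P1) and (P2), the three prices add up to at least the price of the swap operator.

The swap consists of two links of dimension $N$ along the diagonals of the stack. Its price is $2h\sqrt{9+w^2}$ by (P2) and (P3). Hence one of the three copies has price at least
\[
\tfrac23h\sqrt{9+w^2}\ \ge\ (2+w^2/10)\,h\ =\ 2h+\ell/20.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lowrank}
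If $R\ne0$ has rank at most $r$, then $T_R$ has price at most $2h+w\log r$ on every standard rectangle.
\end{lemma}

\begin{proof}
Write $R(x,y)=\sum_{i\in[r]}u_i(x)v_i(y)$. Take links of dimension $N$ along the left and right sides and a link of dimension $r$ along the bottom. Apply $e_x\otimes e_i\mapsto u_i(x)e_x$ at the bottom left corner and $e_y\otimes e_i\mapsto v_i(y)e_y$ at the bottom right corner. The result is $T_R$.
\end{proof}

\begin{lemma}\label{lem:sparse}
If $0<|E|\le2^{-\ell}N^2$, then $T_E$ has price at most $2h$ on every standard rectangle.
\end{lemma}

\begin{proof}
The given placement is the midpoint of two placements on rectangles with the same centre and height, of widths $0$ and $2w$.

At width $0$, the two top legs merge and so do the two bottom legs. Then $T_E$ is a matrix of rank $|E|$, and its price is at most $\log|E|\le2h-\ell$.

At width $2w$, place the tensor $\sum_xe_x^{\otimes3}$ on the two left corners and the centre, and $\sum_ye_y^{\otimes3}$ on the two right corners and the centre. Applying the functional $e_x\otimes e_y\mapsto E(x,y)$ at the centre produces $T_E$. Each of the two triangles has half-perimeter $\frac12+\sqrt{\frac14+w^2}\le1+w^2$. By (\ref{eq:diag}) the price is at most $2(1+w^2)h=2h+\ell$.

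The lemma now follows from (P5).
\end{proof}

To finish, suppose that $F=R+E$, where $R$ has rank at most $r$ and $|E|\le2^{-\ell}N^2$. We have $R\ne0$, since $F$ has no zero entries. We also have $E\ne0$, since $r<N$. On the rectangle of Lemma~\ref{lem:fourier} we have $s(z)=1+w\le2$. So (P4) and the three lemmas give
\[
2h+\ell/20\ \le\ 2h+w\log r+2.
\]
As $\ell\ge80$, this implies $\log r\ge\ell/(40w)=\sqrt{2\ell h}/40>\sqrt{\ell h}/30$, a contradiction.\qed

\section{$\oplus/\lor$-Separation}\label{sec:separation}

The \emph{intersection matrix} of sets $Q_1,Q_2,\ldots$ and $S_1,S_2,\ldots$ has entries $[\,Q_i\cap S_j\ne\varnothing\,]$. It has a depth-2 $\lor$-circuit of size $\sum_i|Q_i|+\sum_j|S_j|$, with one middle gate for each element of the universe. In this section we show that such matrices can be hard for $\oplus$-circuits.

\subsection{From Fourier matrices to intersection matrices}

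We split an inner product into blocks and guess the value on each block. This is the standard depth-3 formula for a sum; for related reductions to orthogonal vectors see Williams~\cite{williams} and Alman and Li~\cite{al}.

\begin{lemma}\label{lem:intersection}
Let $m,t,B$ be positive integers and put $\lambda:=\ln(4m3^{tB})$. Suppose that
\begin{equation}\label{eq:conditions}
t\ge80,\qquad t^2B\ge3600\log^2m,\qquad 2^{-4t}m\ge10^5\lambda^2.
\end{equation}
Then a universe of size $t3^B$ contains $3^tm$ subsets $Q_{i,z}$ and $m$ distinct $t$-element subsets $S_j$ whose intersection matrix $A$ has the following property. Every product $UV$ over $\GF(2)$ that differs from $A$ in at most $2^{-t}m^2/9$ entries satisfies
\[
|U||V|\ge10^{-7}\,2^{-6t}m^3/\lambda^2.
\]
\end{lemma}

\begin{proof}
Let $F$ be the Fourier matrix of $\Z_3^{tB}$ over $K=\GF(4)$. Here $h>tB$, so $\sqrt{th}/30>2\log m$. By Proposition~\ref{prop:rigid} with $\ell=t$, the matrix $F$ is $(m^2,2^{-t})$-rigid, and Theorem~\ref{thm:sampling} applies to its $m$-sample.

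The conditions (\ref{eq:conditions}) give $t\le\log m$ and hence $tB\ge3600\log m$. So the sampled column indices are distinct with probability at least $1-1/m$. Fix a sample $F'=(F(x_i,y_j))_{i,j\in[m]}$ with distinct $y_j$ that satisfies the conclusion of Theorem~\ref{thm:sampling}.

\paragraph{Construction}
Split each $x\in\Z_3^{tB}$ into blocks $x^1,\ldots,x^t\in\Z_3^B$. The universe is $[t]\times\Z_3^B$. For $i,j\in[m]$ and $z\in\Z_3^t$ define
\[
S_j:=\{(\tau,y_j^\tau):\tau\in[t]\},\qquad Q_{i,z}:=\{(\tau,v):\ip{x_i^\tau,v}\ne z_\tau\}.
\]
The sets $Q_{i,z}$ and $S_j$ are disjoint exactly when $\ip{x_i^\tau,y_j^\tau}=z_\tau$ for every $\tau$. For fixed $i$ and $j$ this happens for a unique $z$. Therefore, in $K$,
\[
F'(i,j)=\sum_z\zeta^{z_1+\cdots+z_t}\bigl(1-A((i,z),j)\bigr)=\sum_z\zeta^{z_1+\cdots+z_t}A((i,z),j),
\]
where we used $1+\zeta+\zeta^2=0$ and $-1=1$.

In other words, $F'=\Pi A$ for a matrix $\Pi$ over $K$ with exactly one non-zero entry in each column. Multiplying on the left by such a matrix cannot increase the number of non-zero entries. Thus
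\[
|\Pi U|\le|U|\qquad\text{and}\qquad|(\Pi U)V-F'|=|\Pi(UV-A)|\le|UV-A|.
\]
The lemma follows by applying the conclusion of Theorem~\ref{thm:sampling} to the product $(\Pi U)V$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Choose
\[
t=B:=\lceil16\log^{2/3}n\rceil,\qquad m:=\lfloor n/(2t\,3^{2t})\rfloor.
\]
Then $m=n/2^{O(t)}$ and $\lambda=O(t^2)$. Since $t^3\ge4096\log^2n$ and $t=o(\log n)$, the conditions (\ref{eq:conditions}) hold for large $n$. Take the $3^tm\times m$ matrix of Lemma~\ref{lem:intersection} and pad it with zeros to an $n\times n$ matrix $A$.

For (a), the $\lor$-circuit described above has at most $3^tm\cdot t3^t+mt\le n$ wires.

For (b), delete the rows of $U$ and the columns of $V$ that correspond to the padding. This increases neither the number of wires nor the number of errors. Lemma~\ref{lem:intersection} then tolerates $n^2/2^{O(t)}$ errors and gives $|U||V|\ge n^3/2^{O(t)}$, as required.\qed

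\begin{remark}
A matrix of rank $r$ has a factorisation with $|U|,|V|\le nr$. So Theorem~\ref{thm:main} also shows that a matrix with a linear-size depth-2 $\lor$-circuit can be $(n^{1/2-o(1)},n^{-o(1)})$-rigid over $\GF(2)$.
\end{remark}

\section{Range counting}\label{sec:range}

In this section we prove Theorem~\ref{thm:range}. Reducing an integer factorisation modulo $2$ does not increase $t_u$ or $t_q$, however large its coefficients are. We may therefore assume that the data structure is a factorisation over $\GF(2)$.

\subsection{Partial match queries}

A partial match query is a string over $\{0,1,*\}$. Its range consists of the points that agree with it in all positions other than the stars.

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
Assume $\epsilon\le1$ and put $\gamma:=\epsilon/10$. We use Lemma~\ref{lem:intersection} with
\[
m:=n,\qquad t:=\lceil\gamma\log n\rceil,\qquad B:=\lceil3600/\gamma^2\rceil.
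\]
Then $\lambda=O_\epsilon(\log n)$, and (\ref{eq:conditions}) holds for large $n$. Our points are the characteristic vectors of the sets $S_j$. They have dimension $t3^B=O_\epsilon(\log n)$.

The query with zeros on $Q_{i,z}$ and stars elsewhere selects the sets $S_j$ that are disjoint from $Q_{i,z}$. Adding the all-star query to it, modulo $2$, gives row $(i,z)$ of the intersection matrix $A$. A data structure therefore yields a factorisation $A=UV$ with $|U|\le2t_q3^tn$ and $|V|\le t_un$. By Lemma~\ref{lem:intersection},
\[
t_ut_q=\Omega\Bigl(\frac{n}{2^{6t}3^t\lambda^2}\Bigr)=\Omega_\epsilon\Bigl(\frac{n^{1-8\gamma}}{\log^2n}\Bigr),
\]
which exceeds $n^{1-\epsilon}$ for large $n$.
\end{proof}

\subsection{Halfspace queries}

In constant dimension we use a Fourier matrix with a large modulus instead.

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
The claim is trivial for $d\le700^2$, so assume that $d$ is larger. Put
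\[
\ell:=\lceil85\log n/\sqrt d\,\rceil,\qquad p:=2^\ell-1,
\]
and let $F$ be the Fourier matrix of $\Z_p^d$ over $K=\GF(2^\ell)$. For large $n$ we have $\ell\ge80$ and $h\ge d\ell/2$, so $\ell h>3600\log^2n$. By Proposition~\ref{prop:rigid}, the matrix $F$ is $(n^2,2^{-\ell})$-rigid.

Moreover, $\lambda=\ln(n|K|p^d)=O_d(\log n)$ and $2^{-4\ell}n\ge\sqrt n/16$, so Theorem~\ref{thm:sampling} applies. Since $p^d>n^3$, we can fix a sample $F'=(F(x_i,y_j))_{i,j\in[n]}$ that satisfies its conclusion and has distinct $y_j$.

Regard the $x_i$ and $y_j$ as integer vectors in $\{0,\ldots,p-1\}^d$, and take the $y_j$ as our points. All the inner products $\ip{x_i,y_j}$ lie between $0$ and $Z:=dp^2$. Define $c_z:=\zeta^z-\zeta^{z+1}$ for $0\le z<Z$, and $c_Z:=\zeta^Z$. By telescoping,
\[
F'(i,j)=\sum_{z=0}^Zc_z\,[\,\ip{x_i,y_j}\le z\,].
\]
Hence every row of $F'$ is a $K$-linear combination of $Z+1$ halfspace queries. (If $x_i=0$, use any halfspace containing all the points.) A data structure therefore yields a factorisation $F'=UV$ over $K$ with $|U|\le(Z+1)t_qn$ and $|V|\le t_un$. By Theorem~\ref{thm:sampling},
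\[
t_ut_q=\Omega_d\Bigl(\frac{n}{2^{8\ell}\log^2n}\Bigr)=\Omega_d\Bigl(\frac{n^{1-680/\sqrt d}}{\log^2n}\Bigr),
\]
which exceeds $n^{1-700/\sqrt d}$ for large $n$.
\end{proof}

\begin{remark}
Our results determine the product of the two layer sizes, but not their sum. The sampling argument stops once a sketch, which has about $ab$ bits, is as long as the sample itself. Do the matrices of Theorem~\ref{thm:main} need $n^{2-o(1)}$ wires in depth two? This would give $\gap^{(2)}_{\oplus/\lor}(n)=n^{1-o(1)}$. It would also imply that they are $(n^{1-\epsilon},n^{-\epsilon})$-rigid for every $\epsilon>0$, which is well beyond what we can prove.
\end{remark}

\begin{thebibliography}{99}

\bibitem{aim} S.~Aaronson, R.~Impagliazzo, and D.~Moshkovitz. AM with multiple Merlins. In \emph{Proc.\ CCC}, 2014.

\bibitem{al} J.~Alman and B.~Li. Kronecker powers, orthogonal vectors, and asymptotic spectra. In \emph{Proc.\ FOCS}, 2025. arXiv:2509.14489.

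\bibitem{aw} J.~Alman and R.~Williams. Probabilistic rank and matrix rigidity. In \emph{Proc.\ STOC}, 2017.

\bibitem{avkk} N.~Alon, W.~Fernandez de la Vega, R.~Kannan, and M.~Karpinski. Random sampling and approximation of MAX-CSPs. \emph{Journal of Computer and System Sciences}, 67(2):212--243, 2003.

\bibitem{bhhs} B.~Barak, M.~Hardt, T.~Holenstein, and D.~Steurer. Subsampling mathematical relaxations and average-case complexity. In \emph{Proc.\ SODA}, 2011.

\bibitem{cw} B.~Chazelle and E.~Welzl. Quasi-optimal range searching in spaces of finite VC-dimension. \emph{Discrete \& Computational Geometry}, 4:467--489, 1989.

\bibitem{find} M.~Find, M.~G\"o\"os, M.~J\"arvisalo, P.~Kaski, M.~Koivisto, and J.~H. Korhonen. Separating OR, SUM, and XOR circuits. arXiv:1304.0513, 2013.

\bibitem{fredman} M.~L. Fredman. The complexity of maintaining an array and computing its partial sums. \emph{Journal of the ACM}, 29(1):250--260, 1982.

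\bibitem{ggr} O.~Goldreich, S.~Goldwasser, and D.~Ron. Property testing and its connection to learning and approximation. \emph{Journal of the ACM}, 45(4):653--750, 1998.

\bibitem{gt} O.~Goldreich and A.~Tal. Matrix rigidity of random Toeplitz matrices. In \emph{Proc.\ STOC}, 2016.

\bibitem{hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association}, 58:13--30, 1963.

\bibitem{js} S.~Jukna and I.~Sergeev. Complexity of linear Boolean operators. \emph{Foundations and Trends in Theoretical Computer Science}, 9(1):1--123, 2013.

\bibitem{larsen} K.~G. Larsen. On range searching in the group model and combinatorial discrepancy. \emph{SIAM Journal on Computing}, 43(2):673--686, 2014.

\bibitem{openai} OpenAI. Euclidean geometry in the asymptotic spectrum of tensors. Preprint, November 24, 2026.

\bibitem{ss} V.~Shoup and R.~Smolensky. Lower bounds for polynomial evaluation and interpolation problems. \emph{Computational Complexity}, 6:301--311, 1997.

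\bibitem{tomar} T.~S. Tomar. Lower bounds for inner product and Kronecker powers: composite moduli, threshold gates, and linear circuits of every depth. arXiv:2612.00720, 2026.

\bibitem{williams} R.~Williams. The orthogonal vectors conjecture and non-uniform circuit lower bounds. In \emph{Proc.\ FOCS}, 2024.

\bibitem{ye} L.~Ye. New perspectives on depth-2 linear circuits. arXiv:2612.05835, 2026.

\bibitem{tradeoffs} Depth-size tradeoffs for the Walsh--Hadamard transform. arXiv:2612.27217, 2026.

\bibitem{ph} Separating $\mathsf{PH}^{\mathrm{cc}}$ from $\mathsf{PSPACE}^{\mathrm{cc}}$ via Walsh--Hadamard rigidity. arXiv:2612.21418, 2026.

\end{thebibliography}
\end{document}
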